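\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\M{{\bf M}}
\def\E{\mathbb{E}}
\def\pa{\partial}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Eigenvalue estimates in all bidegrees]{Eigenvalue and heat kernel estimates for forms of all bidegrees on polarized K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On noncollapsed polarized K\"ahler manifolds we prove Weyl type lower bounds for the eigenvalues of the Hodge Laplacian on $(p,q)$ forms, for all $p$ and $q$, together with integral Gaussian bounds for its heat kernel. The only curvature hypothesis is a lower bound of the Ricci curvature. The Weitzenb\"ock formula, which contains the full curvature tensor, is replaced by a curvature free spectral version of the Lefschetz hyperplane theorem. The lower bound omits boundedly many eigenvalues, and Ricci flat examples show that these can be positive and arbitrarily small.
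\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to show that, on a noncollapsed polarized K\"ahler manifold, a lower bound of the Ricci curvature controls the spectrum of the Hodge Laplacian on differential forms of every type.

For functions, eigenvalue estimates under a Ricci bound are classical \cite{LY}. For forms, the estimates of Li \cite{Li1} and Wang--Zhou \cite{WZ} require a bound of the curvature operator, and those in \cite{CC, Lo, Ma} require bounds of the sectional curvature. Under Ricci bounds, Honda--Mondino \cite{HM} treat $1$ forms in dimension four. Bhattacharya--Maity--Tiwari \cite{BMT} treat all degrees, but assume a lower bound of the injectivity radius, so that no singularity can form. On a K\"ahler manifold of complex dimension $m$, Lu--Zhang--Zhu \cite{LZZ} obtained eigenvalue and heat kernel estimates for $(m,0)$ forms from conditions on the Ricci curvature. They also observed that $\lambda_k\ge ck^{1/m}$ for large $k$ on all $(p,0)$ forms.

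What makes the last results possible is that the Weitzenb\"ock formula contains only the Ricci curvature on the boundary of the Hodge diamond. For $0<p,q<m$ it contains the whole curvature tensor, and the Bochner technique needs a hypothesis on the K\"ahler curvature operator even to bound $h^{p,q}$; see \cite{PW}. The difficulty is a real one. On noncollapsed Ricci flat K\"ahler manifolds, harmonic $(1,1)$ forms of unit norm can concentrate at a point (Remark \ref{rempt}). So there is no mean value inequality, which is the usual starting point for counting eigenvalues. We show that the eigenvalue estimate holds nevertheless.

Our main results are Theorem \ref{thmain} and Lemma \ref{main}. The lemma says that a hyperplane section has almost as many small eigenvalues as the manifold itself, in each degree below the middle one. Neither the curvature of the manifold nor the second fundamental form of the section enters.

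We first fix the conventions. The K\"ahler form is $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$. Norms, balls $B(x,r)$ and volumes $|\cdot|$ refer to the Riemannian metric $\omega(\cdot,J\cdot)$. We call $(\M,\omega)$ \emph{polarized} if $\omega$ is the curvature form of a Hermitian holomorphic line bundle $L$, so that $[\omega]=2\pi c_1(L)$. The Hodge Laplacian is $\Delta_d=dd^*+d^*d$. Its eigenvalues on $(p,q)$ forms are $0\le\lambda_1^{p,q}\le\lambda_2^{p,q}\le\cdots$, counted with multiplicity. We write $N^k_\M(\lambda)$ for the number of eigenvalues in $[0,\lambda]$ on $k$ forms, and $N_\M(\lambda)=\sum_kN^k_\M(\lambda)$.

\begin{theorem}\label{thmain}
Let $(\M,\omega)$ be a compact polarized K\"ahler manifold of complex dimension $m\ge2$ with $\Ric\ge-K$, where $K\ge0$.

(1) If $|B(x,1)|\ge v>0$ for all $x\in\M$, then there is $C=C(m,K,v)$ such that
\begin{equation}\label{count}
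N_\M(\lambda)\le C\,|\M|\,(1+\lambda)^m,\qquad \forall\ \lambda\ge0 .
\end{equation}

(2) If $\diam(\M)\le D$, then there are $c>0$ and $k_0$, depending only on $m$, $K$ and $D$, such that for all $0\le p,q\le m$,
\begin{equation}\label{lower}
\lambda_k^{p,q}\ge c\,k^{\frac1m},\qquad\forall\ k\ge k_0 .
\end{equation}
\end{theorem}

\begin{remark}
The exponents are optimal by Weyl's law. Moreover $k_0$ cannot be replaced by $h^{p,q}+1$. For every $m\ge3$ and all $0<p,q<m$, Proposition \ref{example} gives polarized Ricci flat manifolds of bounded diameter whose first positive eigenvalue on $(p,q)$ forms tends to $0$.
\end{remark}

\begin{remark}
There is no Riemannian analogue, even for $\lambda=0$. Perelman \cite{Pe} constructed four-manifolds with positive Ricci curvature, bounded diameter, volume bounded from below and arbitrarily large $b_2$.
\end{remark}

\begin{remark}
For the manifolds in (2), a bound of the Betti numbers follows from the embedding theorem of Donaldson--Sun \cite{DS} and Liu--Sz\'ekelyhidi \cite{LS}. We rely on their partial $C^0$ estimate. The embedding theorem does not by itself give \eqref{lower}, because the embedded manifolds can degenerate and $\omega$ need not be uniformly equivalent to the Fubini--Study metric. When $m=2$, all positive eigenvalues already occur on $1$ forms. To our knowledge the theorem is new in every dimension $m\ge3$, even for K\"ahler--Einstein metrics.
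\end{remark}

\begin{remark}
The proof needs hypersurfaces, and so it says nothing about K\"ahler classes which are not proportional to a rational class. All constants are computable except for those in Theorem \ref{pc0}, which come from a compactness argument.
\end{remark}

Here is the plan of the paper. In Section 2 we prove the Lefschetz type inequality and iterate it down to dimension zero. The middle degree is recovered at each step from the Euler characteristic. This scheme is a classical way to bound Betti numbers, see e.g. \cite{Ka}. The point here is to make it work for forms which are only almost closed, with errors that stay under control however many forms there are. This is achieved by averaging trace norms over a random hyperplane section. The section ends with the Ricci flat examples.

In Section 3 we deduce integral Gaussian estimates for the heat kernel on forms, and for its differential and codifferential.

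\section{New Lefschetz inequality and eigenvalue estimates}

We begin with two auxiliary lemmas and the main lemma, none of which involves curvature. The Ricci bound is used afterwards, to verify the hypothesis of the main lemma and to bound some Chern numbers.

Denote by $\|Q\|_1$ the trace norm of a matrix or operator $Q$, i.e., the sum of its singular values. If $B$ is a bilinear or sesquilinear form of norm at most $b$ on a pair of Hilbert spaces, then
\begin{equation}\label{tr1}
\big\|\big(B(u_i,w_j)\big)_{i,j=1}^N\big\|_1\le b\Big(\sum_i|u_i|^2\Big)^{\frac12}\Big(\sum_j|w_j|^2\Big)^{\frac12},
\end{equation}
since this matrix is the product of two Hilbert--Schmidt operators and an operator of norm at most $b$. Also, for any $N\times N$ matrix $Q$,
\begin{equation}\label{tr2}
N-\rank Q\le\|I-Q\|_1,
\end{equation}
since $I-Q$ is the identity on $\ker Q$.

The first lemma says that the intersection pairing of almost closed forms almost factors through the low eigenspaces. The forms need not be almost coclosed. This matters because only $d$ commutes with restriction to a submanifold.

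\begin{lemma}\label{pairing}
Let $Z$ be a closed oriented Riemannian manifold, $\Lambda>0$, and $P_\Lambda$ the spectral projection of $\Delta_d$ for the interval $[0,\Lambda]$. Let $\alpha_1,\dots,\alpha_N$ be smooth $k$ forms and $\beta_1,\dots,\beta_N$ smooth forms of the complementary degree. Put
\[
Q_{ij}=\int_Z\alpha_i\wedge\beta_j,\qquad Q'_{ij}=\int_Z(P_\Lambda\alpha_i)\wedge\beta_j .
\]
Then $\rank Q'\le N_Z^k(\Lambda)$, and
\[
\|Q-Q'\|_1\le\Lambda^{-\frac12}\big(\|\alpha\|\,\|d\beta\|+\|d\alpha\|\,\|\beta\|\big),
\]
where $\|\alpha\|^2=\sum_i\int_Z|\alpha_i|^2$, and similarly for $\beta$, $d\alpha$ and $d\beta$.
\end{lemma}

\begin{proof}
The bound on the rank is clear. Let $\gamma_j=\pm*\bar\beta_j$ be the $k$ form with $\langle\eta,\gamma_j\rangle_{L^2}=\int_Z\eta\wedge\beta_j$ for all $\eta$. Then $|\gamma_j|=|\beta_j|$ and $|d^*\gamma_j|=|d\beta_j|$. The self-adjoint operator $\Gamma=\Delta_d^{-1}(1-P_\Lambda)$ commutes with $d$ and $d^*$, and both $d\Gamma$ and $d^*\Gamma$ have norm at most $\Lambda^{-1/2}$. From $1-P_\Lambda=dd^*\Gamma+d^*d\Gamma$ we get
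\[
Q_{ij}-Q'_{ij}=\langle d^*\Gamma\alpha_i,d^*\gamma_j\rangle_{L^2}+\langle d\alpha_i,d\Gamma\gamma_j\rangle_{L^2}.
\]
Now apply \eqref{tr1} to each term.
\end{proof}

Let $(Y,\omega)$ be a compact K\"ahler manifold of pure dimension $n$, not necessarily connected, polarized by $L$. Let $\nabla$ be the Chern connection of $L$, and let $A\ge1$. We call holomorphic sections $s_0,\dots,s_r$ of $L$ \emph{$A$-admissible} if they have no common zero and
\begin{equation}\label{adm}
\sum_{a=0}^r|\nabla s_a|^2\le A^2\sum_{a=0}^r|s_a|^2\qquad\text{on }Y.
\end{equation}
They are allowed to be linearly dependent. By a \emph{hyperplane section} we mean the zero set $H$ of a linear combination of $s_0,\dots,s_r$ which is transverse to the zero section. We always give $H$ the metric induced by $\omega$. Then $H$ is polarized by $L|_H$, and the restricted sections are $A$-admissible with the same $A$. Thus \eqref{adm}, unlike a Ricci lower bound, passes to hypersurfaces.

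Let $\zeta_0,\dots,\zeta_r$ be independent standard complex Gaussian variables, and let $s=\sum\zeta_as_a$. By Bertini's theorem, $H=\{s=0\}$ is almost surely a hyperplane section. We denote expectation by $\E$. The computation of $\E[H]$ below is standard, c.f. \cite{SZ}.

\begin{lemma}\label{random}
Let $n\ge1$, let $s_0,\dots,s_r$ be $A$-admissible, and put $\xi=\sqrt{-1}\,\bar\pa\log|s|^2$. Almost surely, for every smooth $(2n-2)$ form $\eta$,
\begin{equation}\label{PL}
2\pi\int_H\eta-\int_Y\omega\wedge\eta=\int_Y\xi\wedge d\eta .
\end{equation}
For every smooth function $f\ge0$,
\begin{equation}\label{avg}
\E\int_Y|\xi|f\le3A\int_Yf,\qquad\qquad 2\pi\,\E\int_Hf\le A^2\int_Yf .
\end{equation}
\end{lemma}

\begin{proof}
When $s$ is transverse, $|\xi|=|\nabla s|/|s|$ is integrable. The Poincar\'e--Lelong formula reads $d\xi=2\pi[H]-\omega$, which is \eqref{PL}.

Fix $x\in Y$. A constant unitary transformation of $(s_0,\dots,s_r)$ changes neither \eqref{adm} nor the law of $s$. So we may assume $s_a(x)=0$ for $a\ge1$. Then at $x$,
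\[
|\xi|\le\frac{|\nabla s_0|}{|s_0|}+\frac1{|\zeta_0|}\cdot\frac{\big|\sum_{a\ge1}\zeta_a\nabla s_a\big|}{|s_0|}.
\]
The two factors in the last term are independent. The first has expectation $\sqrt\pi$, and the second has expectation at most $A$ by \eqref{adm}. Hence $\E|\xi|(x)\le3A$, which gives the first inequality.

The function $\E\log|s|^2$ differs from $\log\sum|s_a|^2$ by a constant. Therefore
\[
2\pi\,\E[H]=\omega+\ddb\log\sum_a|s_a|^2\equiv\theta .
\]
Near $x$ we have $\theta=\ddb\log(1+\sum_{a\ge1}|s_a/s_0|^2)$. So its trace at $x$ with respect to $\omega$ equals $\sum_{a\ge1}|\nabla s_a|^2/|s_0|^2\le A^2$. The volume form of $H$ is $\omega^{n-1}/(n-1)!$, and the second inequality follows.
\end{proof}

If we let first $\lambda$ and then $\Lambda$ tend to $0$, the next lemma becomes the inequality $b_k(Y)\le b_k(H)$ of Lefschetz.

\begin{lemma}[Main Lemma]\label{main}
Let $(Y,\omega)$ be a compact polarized K\"ahler manifold of dimension $n\ge1$ with $A$-admissible sections. Let $0\le k\le n-1$ and $\lambda,\Lambda>0$. Then there is a hyperplane section $H$ such that
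\begin{equation}\label{lefschetz}
N^k_H(\Lambda)\ge\Big[1-C_n\sqrt\lambda\Big(A+\frac{A^2}{\sqrt\Lambda}\Big)\Big]N^k_Y(\lambda),
\end{equation}
where $C_n\ge1$ depends only on $n$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $n$. Let $N=N_Y^k(\lambda)$, and let $\alpha_1,\dots,\alpha_N$ be orthonormal eigenforms of degree $k$ with eigenvalues at most $\lambda$.

\medskip
\noindent{\it Step 1. Dual forms.} Wedge product with $\omega^{n-k}$ is a pointwise isomorphism from $k$ forms to $(2n-k)$ forms, whose inverse has norm at most $C$. Define $\tau_j$ and $\beta_j$ by
\[
\omega^{n-k}\wedge\tau_j=*\bar\alpha_j,\qquad\beta_j=\omega^{n-k-1}\wedge\tau_j .
\]
This is where $k\le n-1$ is used. The degree of $\beta_j$ is $2n-2-k$, and
\begin{equation}\label{dual}
\int_Y\omega\wedge\alpha_i\wedge\beta_j=\delta_{ij}.
\end{equation}
Since $Y$ is K\"ahler, $\Delta_d$ commutes with wedge product with $\omega$. Hence $\beta_j$ is an eigenform with the same eigenvalue as $\alpha_j$, and
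\[
\|\beta_j\|_{L^2}\le C,\qquad\|d\alpha_j\|_{L^2}+\|d\beta_j\|_{L^2}\le C\sqrt\lambda .
\]
Write $|\alpha|^2=\sum_i|\alpha_i|^2$ pointwise, and similarly for $\beta$, $d\alpha$ and $d\beta$. Set
\[
f=\sqrt\lambda\,\big(|\alpha|^2+|\beta|^2\big)+\frac1{\sqrt\lambda}\big(|d\alpha|^2+|d\beta|^2\big).
\]
Then
\begin{equation}\label{f}
|\alpha||d\beta|+|d\alpha||\beta|\le f,\qquad\int_Yf\le C\sqrt\lambda\,N .
\end{equation}

\medskip
\noindent{\it Step 2. Restriction to a hyperplane section.} Let $H$ and $\xi$ be as in Lemma \ref{random}, and put $Q_{ij}=2\pi\int_H\alpha_i\wedge\beta_j$. By \eqref{PL} and \eqref{dual},
\[
Q_{ij}-\delta_{ij}=\int_Y\xi\wedge\big(d\alpha_i\wedge\beta_j+(-1)^k\alpha_i\wedge d\beta_j\big).
\]
At each point, \eqref{tr1} and \eqref{f} bound the trace norm of the integrand by $C|\xi|f$. Thus
\begin{equation}\label{step2}
\|Q-I\|_1\le C\int_Y|\xi|f .
\end{equation}

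Next apply Lemma \ref{pairing} on $H$ to the pullbacks of $\alpha_i$ and $\beta_j$. Pullback commutes with $d$ and does not increase pointwise norms. We obtain a matrix $Q'$ with $\rank Q'\le N_H^k(\Lambda)$ and
\begin{equation}\label{step3}
\|Q-Q'\|_1\le\frac{2\pi}{\sqrt\Lambda}\int_Hf .
\end{equation}

\medskip
\noindent{\it Step 3. Averaging.} From \eqref{tr2}, \eqref{step2} and \eqref{step3}, almost surely
\[
N-N_H^k(\Lambda)\le C\int_Y|\xi|f+\frac{2\pi}{\sqrt\Lambda}\int_Hf .
\]
The function $f$ does not depend on $H$. So by \eqref{avg} and \eqref{f}, the expectation of the right hand side is at most
\[
C\Big(A+\frac{A^2}{\sqrt\Lambda}\Big)\int_Yf\le C_n\sqrt\lambda\Big(A+\frac{A^2}{\sqrt\Lambda}\Big)N .
\]
With positive probability the right hand side does not exceed its expectation. Any hyperplane section in this event satisfies \eqref{lefschetz}.
\end{proof}

The proof of Theorem \ref{thmain} now proceeds in four steps:
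1. a bound for the number of small eigenvalues by Euler characteristics;
2. existence of admissible sections at every small scale;
3. a bound for the Chern numbers by the volume;
4. rescaling.

For a line bundle $L$ on $\M^m$ and $0\le n\le m$, define
\begin{equation}\label{en}
e_n(L)=\int_\M c(\M)\,\Big(\frac{c_1(L)}{1+c_1(L)}\Big)^{m-n},
\end{equation}
where $c(\M)$ is the total Chern class. By adjunction and the Gauss--Bonnet--Chern theorem, $e_n(L)$ is the Euler characteristic of any transverse intersection of $m-n$ divisors in $|L|$.

\begin{proposition}\label{free}
Let $(\M^m,\omega)$ be a compact K\"ahler manifold, polarized by a line bundle $L$ which has $A$-admissible sections. Then there are dimensional constants $c(m),C(m)>0$ such that
\[
N_\M\big(c(m)A^{-4m}\big)\le C(m)\sum_{n=0}^m|e_n(L)| .
\]
\end{proposition}

\begin{proof}
Let $\mathcal Y_m=\{\M\}$, and let $\mathcal Y_{n-1}$ consist of the hyperplane sections of the members of $\mathcal Y_n$. Every $Y\in\mathcal Y_n$ has $A$-admissible sections and Euler characteristic $e_n(L)$. Define
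\[
\epsilon_0=1,\qquad\epsilon_n=\frac{\epsilon_{n-1}}{16\,C_n^2A^4},\qquad\nu_n=\sup_{Y\in\mathcal Y_n}N_Y(\epsilon_n).
\]
A member of $\mathcal Y_0$ is a set of $e_0(L)$ points, so $\nu_0=e_0(L)$.

Let $n\ge1$ and $Y\in\mathcal Y_n$. For $\lambda=\epsilon_n$ and $\Lambda=\epsilon_{n-1}\le1$, the bracket in \eqref{lefschetz} is at least $\frac12$. Hence
\begin{equation}\label{off}
N_Y^k(\epsilon_n)\le2\nu_{n-1}
\end{equation}
for $k<n$. By the Hodge star, \eqref{off} holds for $k>n$ as well. Each eigenspace with a positive eigenvalue is an exact complex under $d$, and therefore
\[
\sum_{k=0}^{2n}(-1)^kN^k_Y(\epsilon_n)=\chi(Y)=e_n(L).
\]
Together with \eqref{off}, this gives $N^n_Y(\epsilon_n)\le|e_n(L)|+4n\nu_{n-1}$. Summing over all degrees, we find
\[
\nu_n\le|e_n(L)|+8n\,\nu_{n-1}.
\]
The proposition follows by induction on $n$.
\end{proof}

To produce admissible sections we use the partial $C^0$ estimate. It goes back to Tian \cite{Ti} and Donaldson--Sun \cite{DS}. Under a Ricci lower bound it is due to Liu--Sz\'ekelyhidi \cite[Section 3]{LS}. The form below, without a diameter bound, is also proved by K. Zhang \cite{Zh}. There the noncollapsing is expressed by a Sobolev constant, which is equivalent under the Ricci bound.

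\begin{theorem}[\cite{LS, Zh}]\label{pc0}
Given $m\ge2$ and $v>0$, there are an integer $\ell\ge1$ and a number $b>0$ with the following property. Let $(\M^m,\omega)$ be a compact K\"ahler manifold polarized by $L$, with $\Ric\ge-1$ and $|B(x,1)|\ge v$ for all $x$. Then for every $x\in\M$ there is $s\in H^0(\M,L^\ell)$ with $\int_\M|s|^2=1$ and $|s|^2(x)\ge b$.
\end{theorem}

\begin{lemma}\label{sections}
Under the assumptions of Theorem \ref{thmain} (1), there are an integer $\ell\ge1$ and $A\ge1$, depending only on $m,K,v$, with the following property. For every integer $j\ge K+1$, the polarization $L^{\ell j}$ of $(\M,\ell j\,\omega)$ has $A$-admissible sections.
\end{lemma}

\begin{proof}
For $\kappa\ge K+1$, the metric $\kappa\omega$ has $\Ric\ge-1$. By volume comparison, its unit balls have volume at least some $v'=v'(m,K,v)>0$. Let $\ell$ and $b$ be given by Theorem \ref{pc0} for $m$ and $v'$, and apply that theorem to $(\M,j\omega,L^j)$.

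For the rest of the proof we use the metric $\ell j\,\omega$, which is the curvature of $L^{\ell j}$. Let $s_0,\dots,s_r$ be an orthonormal basis of $H^0(\M,L^{\ell j})$. The sum $\sum|s_a|^2(x)$ is the maximum of $|s|^2(x)$ over the sections of unit norm, so
\begin{equation}\label{berg}
\sum_a|s_a|^2\ge b\,\ell^{-m}.
\end{equation}

Let $\Delta$ be the complex Laplacian on functions. A holomorphic section $s$ satisfies the well known formulas (c.f. \cite{Ti, DS})
\[
\begin{aligned}
\Delta|s|^2&=|\nabla s|^2-m|s|^2,\\
\Delta|\nabla s|^2&=|\nabla^{1,0}\nabla s|^2+m|s|^2-(m+2)|\nabla s|^2+\Ric(\nabla s,\nabla s).
\end{aligned}
\]
The first gives $\int_\M|\nabla s|^2=m\int_\M|s|^2$, and the second gives $\Delta|\nabla s|^2\ge-(m+3)|\nabla s|^2$. By the mean value inequality under $\Ric\ge-1$ (see \cite{Li2}),
\[
|\nabla s|^2(x)\le\frac{C(m)}{|B(x,1)|}\int_{B(x,1)}|\nabla s|^2\le\frac{m\,C(m)}{v'}\int_\M|s|^2 .
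\]
The linear map $s\mapsto\nabla s(x)$ has rank at most $m$. Its Hilbert--Schmidt norm is therefore at most $\sqrt m$ times its operator norm, that is,
\[
\sum_a|\nabla s_a|^2(x)\le m^2C(m)/v'.
\]
This and \eqref{berg} prove \eqref{adm}.
\end{proof}

The next lemma is a standard use of the positivity of Chern classes. We identify line bundles with their first Chern classes and write them additively.

\begin{lemma}\label{chern}
Under the assumptions of Theorem \ref{thmain} (1), there is $C=C(m,K,v)$ such that
\[
|e_n(\kappa L)|\le C\kappa^m|\M|
\]
for all $0\le n\le m$ and all integers $\kappa\ge1$.
\end{lemma}

\begin{proof}
By \eqref{en}, $e_n(\kappa L)$ is a linear combination, with dimensional coefficients, of the numbers $\kappa^{m-i}c_i(\M)\cdot L^{m-i}$. Also $|\M|=(2\pi)^mL^m/m!$. So it suffices to show that $|c_i(\M)\cdot L^{m-i}|\le CL^m$.

By Lemma \ref{sections}, the ample bundle $\kappa_0L$ is globally generated for some $\kappa_0=\kappa_0(m,K,v)$. Let $K_\M$ be the canonical bundle. Then
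\[
F=K_\M+(m+2)\kappa_0L
\]
is very ample \cite[Example 1.8.23]{La}. The bundle $V=\Omega^1_\M(2F)$ is globally generated, being a quotient of the restriction of $\Omega^1_{\mathbb P^N}(2)$ under the embedding by $F$. In particular $F$ and $c_1(V)=K_\M+2mF$ are nef.

The class $2\pi(K\cdot L-K_\M)$ is represented by the semipositive form $K\omega+\Ric$. Hence $C_0L-F$ and $C_0L-c_1(V)$ are nef for some $C_0=C_0(m,K,v)\ge1$.

Both $c_i(V)$ and $c_1(V)^i-c_i(V)$ are nonnegative combinations of Schur classes of $V$. These have nonnegative intersection with products of nef divisors \cite[Example 12.1.7]{Fu}. So for $i+a\le m$,
\[
0\le c_i(V)\cdot F^a\cdot L^{m-i-a}\le c_1(V)^i\cdot F^a\cdot L^{m-i-a}\le C_0^mL^m .
\]
Finally $\Omega^1_\M=V(-2F)$, so $c_i(\M)\cdot L^{m-i}$ is a linear combination of such numbers with dimensional coefficients.
\end{proof}

\noindent{\it Completion of the proof of Theorem \ref{thmain}.}

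(1) Take $\ell$ and $A$ from Lemma \ref{sections}, and let $\epsilon=c(m)A^{-4m}$ as in Proposition \ref{free}. Given $\lambda\ge0$, let $j$ be the least integer with $j\ge K+1$ and $\epsilon\ell j\ge\lambda$. Then $\ell j\le C(1+\lambda)$.

Multiplying the metric by $\ell j$ divides all eigenvalues by $\ell j$. So Proposition \ref{free} for $(\M,\ell j\,\omega)$ and Lemma \ref{chern} give
\[
N_\M(\lambda)\le N_\M(\epsilon\ell j)\le C(m)\sum_{n=0}^m|e_n(\ell jL)|\le C|\M|(1+\lambda)^m .
\]

(2) Since $L^m$ is a positive integer, $|\M|\ge(2\pi)^m/m!$. By volume comparison, $|B(x,1)|$ is bounded from below and $|\M|$ from above in terms of $m,K,D$. Hence (1) gives
\[
k\le N_\M(\lambda_k^{p,q})\le C_1(1+\lambda_k^{p,q})^m,\qquad C_1=C_1(m,K,D).
\]
For $k\ge2^mC_1$ this implies $\lambda_k^{p,q}\ge\frac12(k/C_1)^{1/m}$. \qed

\medskip

On Fano manifolds, Myers' theorem supplies the diameter bound.

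\begin{corollary}
Let $\M^m$ be a Fano manifold, $m\ge2$, and let $\omega\in2\pi c_1(\M)$ be a K\"ahler metric with $\Ric\ge\delta>0$. Then \eqref{lower} holds for all $p,q$, with $c$ and $k_0$ depending only on $m$ and $\delta$. For K\"ahler--Einstein metrics they depend only on $m$.
\end{corollary}

To close this section we show that the eigenvalues omitted in \eqref{lower} cannot be estimated, even if the zero eigenvalues are discarded. Small eigenvalues of the scalar Laplacian on degenerating K\"ahler manifolds are studied in \cite{Ca}. In the examples below the scalar Laplacian has a uniform gap, by \cite{LY}.

\begin{proposition}\label{example}
For each $m\ge3$ there is a sequence of compact polarized Ricci flat K\"ahler manifolds of dimension $m$, with fixed volume and bounded diameter, on which the first positive eigenvalue on $(p,q)$ forms tends to $0$ for all $0<p,q<m$.
\end{proposition}

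\begin{proof}
{\it Step 1. The family.} Let $g_0,g_1$ be generic quartics and $h$ a generic quintic on $\mathbb P^4$. Put
\[
X_t=\{x_0g_0+x_1g_1=th\}.
\]
For small $t\neq0$ this is a smooth quintic, so $h^{1,1}(X_t)=1$. The singular set of $X_0$ consists of the $16$ nodes $x_0=x_1=g_0=g_1=0$. Near each of them, $z=(x_0,x_1,g_0,g_1)$ is a coordinate system in an affine chart. Let $\omega_t\in2\pi c_1(\mathcal O(1))$ be the Ricci flat metric. We use two known results.

By Ruan--Zhang \cite{RZ}, the diameters of $(X_t,\omega_t)$ are bounded as $t\to0$. Moreover, under smooth embeddings $X_0^{\rm reg}\to X_t$ tending to the identity, the metrics and K\"ahler forms converge smoothly on compact sets to those of the singular Ricci flat metric $\omega_0$.

By Hein--Sun \cite{HS}, $\omega_0$ is asymptotic at each node to a multiple of the cone metric $\ddb|z|^{4/3}$, after a holomorphic change of coordinates. In particular it is uniformly equivalent there to $|z|^{-2/3}$ times the Euclidean metric.

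\medskip
\noindent{\it Step 2. A closed form on the limit.} The map
\[
u=[x_0:x_1]=[-g_1:g_0]:\ X_0^{\rm reg}\to\mathbb P^1
\]
is holomorphic and nonconstant. The pullback $\sigma$ of the Fubini--Study form is a closed semipositive $(1,1)$ form with $\sigma\wedge\sigma=0$. Near a node, one of $|(x_0,x_1)|$ and $|(g_0,g_1)|$ is at least $|z|/2$, so the Euclidean norm of $\sigma$ is $O(|z|^{-2})$. The $L^2(\omega_0)$ norm of $\sigma$ is therefore finite, because $\int_0^1r^{-4-\frac23}r^5dr<\infty$. Thus
\[
a=\int_{X_0^{\rm reg}}\sigma\wedge\omega_0^2\in(0,\infty).
\]

Let $\chi_j$ be logarithmic cutoff functions of $r=|z|$. They vanish near the nodes, increase to $1$ as $j\to\infty$, and satisfy $\int|\chi_j'|^2r\,dr\to0$. The $L^2$ norm of a $3$ form is conformally invariant in real dimension $6$. Hence
\[
\|d(\chi_j\sigma)\|^2_{L^2(\omega_0)}\le C\int|\chi_j'|^2r^{-4}r^5\,dr\to0 .
\]

\medskip
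\noindent{\it Step 3. Small eigenvalues on $(1,1)$ forms.} Choose $t_j\to0$ sufficiently fast. On $X_{t_j}$, let $\alpha_1=\omega_{t_j}$, and let $\alpha_2$ be the image of $\chi_j\sigma$ under the embedding, extended by zero. Put $\beta_i=\omega_{t_j}\wedge\alpha_i$. These forms are bounded in $L^2$. Their differentials tend to $0$ in $L^2$, and so does the difference between $\alpha_i$ and its $(1,1)$ part $\alpha_i^{1,1}$. Moreover
\[
\Big(\int_{X_{t_j}}\alpha_i\wedge\beta_l\Big)_{i,l=1}^2\longrightarrow\begin{pmatrix}5(2\pi)^3&a\\ a&0\end{pmatrix},
\]
which is invertible.

Fix $\Lambda>0$. By Lemma \ref{pairing}, the matrix $\big(\int(P_\Lambda\alpha_i^{1,1})\wedge\beta_l\big)$ has the same limit. Since $P_\Lambda$ preserves types, $\lambda_2^{1,1}\le\Lambda$ for large $j$. As $h^{1,1}=1$, we conclude that $0<\lambda_2^{1,1}(X_{t_j})\to0$.

\medskip
\noindent{\it Step 4. The other bidegrees.} Let $\phi$ be an eigenform for $\lambda_2^{1,1}$. Then $*\phi$ is an eigenform of type $(2,2)$. Since $\phi$ is not harmonic, either $\pa\phi$ is a nonzero eigenform of type $(2,1)$, or $\omega_{t_j}\wedge\pa^*\phi$ is a nonzero eigenform of type $(1,2)$. Conjugation exchanges these two types. This settles the case $m=3$.

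For $m>3$, take the product of $X_{t_j}$ with a fixed flat polarized abelian variety of dimension $m-3$. Wedging the above eigenforms with its parallel forms gives all bidegrees $0<p,q<m$.
\end{proof}

\section{Heat kernel estimates in all bidegrees}

We now turn to the heat equation $(\pa_t+\Delta_d)\phi=0$ on forms. Let $\vec G(x,t,y)$ be its fundamental solution on the bundle of all forms, which is the direct sum of the heat kernels on $(p,q)$ forms. For $(m,0)$ forms, pointwise Gaussian bounds under Ricci conditions are proved in \cite{LZZ}. Such bounds are false in general, as Remark \ref{rempt} shows. However, their integrated versions hold in every bidegree, with the Euclidean power of $t$.

\begin{theorem}\label{thhk}
Under the assumptions of Theorem \ref{thmain} (1), there is $C=C(m,K,v)$ such that for $0<t\le1$,
\begin{equation}\label{trace}
\Tr e^{-t\Delta_d}\le\frac{C|\M|}{t^m},
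\end{equation}
and
\begin{equation}\label{gauss}
\int_\M\!\int_\M\Big(|\vec G|^2+t\,|d_x\vec G|^2+t\,|d^*_x\vec G|^2\Big)\,e^{\frac{d^2(x,y)}{32t}}\,dx\,dy\le\frac{C|\M|}{t^m}.
\end{equation}
\end{theorem}

Besides \eqref{count}, the proof uses only the Davies--Gaffney estimate, which is free of curvature. We recall its derivation from finite propagation speed, following \cite{CGT}. Let $\mathcal D=d+d^*$.

\begin{lemma}\label{gaffney}
Let $T$ be $e^{-t\Delta_d}$ or $\sqrt t\,\mathcal De^{-t\Delta_d}$, and let $U,W\subset\M$ be Borel sets at distance $\rho$. Then the operator norm on $L^2$ satisfies $\|1_UT1_W\|\le Ce^{-\rho^2/8t}$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
By the Fourier transform, $T=\int_{\mathbb R}w(\tau)e^{\sqrt{-1}\tau\mathcal D}d\tau$, where
\[
|w(\tau)|\le\frac1{\sqrt t}\Big(1+\frac{|\tau|}{\sqrt t}\Big)e^{-\tau^2/4t}.
\]
The unitary group $e^{\sqrt{-1}\tau\mathcal D}$ propagates at unit speed, so only $|\tau|\ge\rho$ contributes to $1_UT1_W$. Integrating the bound for $w$ over this range proves the lemma.
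\end{proof}

\noindent{\it Proof of Theorem \ref{thhk}.}

{\it Step 1.} By \eqref{count}, for $0<t\le1$,
\[
\Tr e^{-t\Delta_d}=t\int_0^\infty e^{-t\lambda}N_\M(\lambda)\,d\lambda\le C|\M|\,t^{-m},
\]
which is \eqref{trace}.

\medskip
{\it Step 2.} The ranges of $d$ and $d^*$ are orthogonal, and these operators change the degree in opposite directions. Since $\vec G$ preserves degrees, we have pointwise $|\mathcal D_x\vec G|^2=|d_x\vec G|^2+|d_x^*\vec G|^2$ for the Hilbert--Schmidt norm. So it suffices to estimate the kernels of the two operators $T$ in Lemma \ref{gaffney}.

Choose a maximal $\sqrt t$-separated set $\{x_a\}$, and a partition of $\M$ into Borel sets $U_a\subset B(x_a,\sqrt t)$. Let $\rho_{ab}$ be the distance between $U_a$ and $U_b$. Put
\[
h_a=\|1_{U_a}e^{-t\Delta_d/4}\|_{HS},\qquad\text{so that}\qquad\sum_ah_a^2=\Tr e^{-t\Delta_d/2}.
\]
By the spectral theorem, $T=e^{-t\Delta_d/4}Se^{-t\Delta_d/4}$ with $\|S\|\le1$. Hence $\|1_{U_a}T1_{U_b}\|_1\le h_ah_b$. The square of the Hilbert--Schmidt norm is at most the product of the trace norm and the operator norm. Therefore Lemma \ref{gaffney} gives
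\begin{equation}\label{block}
\int_{U_a}\int_{U_b}|T(x,y)|^2\,dy\,dx\le C\,h_ah_b\,e^{-\rho_{ab}^2/8t}.
\end{equation}

\medskip
{\it Step 3.} On $U_a\times U_b$ we have $d^2(x,y)\le2\rho_{ab}^2+32t$. Summing \eqref{block} over $a,b$ and using $2h_ah_b\le h_a^2+h_b^2$, we obtain
\[
\int_\M\!\int_\M|T(x,y)|^2e^{\frac{d^2(x,y)}{32t}}\le C\Big(\sup_a\sum_be^{-\rho_{ab}^2/16t}\Big)\Tr e^{-t\Delta_d/2}.
\]
By volume comparison and $t\le1$, for each $a$ and $R\ge0$ there are at most $Ce^{CR}$ indices $b$ with $\rho_{ab}\le R\sqrt t$. So the supremum is bounded in terms of $m$ and $K$. Now \eqref{gauss} follows from \eqref{trace}. \qed

\begin{remark}\label{rempt}
The integration in Theorem \ref{thhk} cannot be removed. Let smooth quartic surfaces $X_t$ degenerate to a quartic $X_0$ with one node. Their polarized Ricci flat metrics have bounded diameter, and converge smoothly away from the node to the Ricci flat orbifold metric of $X_0$, which has the same volume \cite{RZ}.

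Suppose that $|\vec G(x,1,x)|$ were uniformly bounded along a sequence $t\to0$. Then harmonic $2$ forms of unit norm would be uniformly bounded. An orthonormal basis of them would subconverge, without loss of $L^2$ norm, to $22$ orthonormal bounded forms on $X_0^{\rm reg}$ which are closed and coclosed. These extend to harmonic forms on the orbifold $X_0$. This is impossible, since $b_2(X_0)=21$. The harmonic $(2,0)$ and $(0,2)$ forms are parallel, so the concentration takes place in bidegree $(1,1)$.
\end{remark}

\end{document}
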